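# Conditioned Lyapunov exponents without quasi-stationary theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Engel, Lamb and Rasmussen on conditioned Lyapunov exponents. It covers the uniform convergence, the sufficient condition for a quasi-ergodic distribution, and the one-dimensional case. The proof needs no quasi-stationary distribution, eigenfunction, $Q$-process, gradient estimate or Harnack inequality. Its analytic input is two barrier functions and Girsanov's formula.

## 1. The theorem

Let $E\subset\mathbb R^d$ be bounded, open and connected, with $C^2$ boundary. Let $f\in C^1(E,\mathbb R^d)$ extend continuously to $\bar E$, let $\sigma>0$, and consider
$$dX_t=f(X_t)\,dt+\sigma\,dW_t,\qquad X_0=x\in E,$$
killed at the exit time $T$ from $E$. As in the proof in [1], the function
$$h(x,s)=\langle s,Df(x)s\rangle,\qquad (x,s)\in E\times\mathbb S^{d-1},$$
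is taken to be bounded.

The derivative $\Phi_t=D\varphi(t,\cdot,x)$ of the flow solves $\dot\Phi_t=Df(X_t)\Phi_t$ with $\Phi_0=I$. By linearity it suffices to study $\Phi_tv$ for unit vectors $v$. Put $s_t=\Phi_tv/|\Phi_tv|$. Then $Z_t=(X_t,s_t)$ is a Markov process, started at $z=(x,v)$ and killed at $T$.

Write $\mathbb P^t,\mathbb E^t$ for probability and expectation conditioned on $\{T>t\}$. We call $t$ the *horizon*. The quantity of interest is
$$\lambda_t(z)=\frac1t\,\mathbb E^t_z\ln|\Phi_tv|.$$

Let $Y$ stand for $X$ or $Z$, and define
$$\pi_{y,t}=\frac1t\int_0^t\mathbb P^t_y(Y_r\in\cdot\,)\,dr .$$
A probability measure $m_Y$ is the *quasi-ergodic distribution* (QED) of $Y$ if $\pi_{y,t}(g)\to m_Y(g)$ as $t\to\infty$, for every starting point $y$ and every bounded Borel function $g$.

We use the following Dobrushin condition on $Y$.

> **(D)** There are $t_0,c>0$ such that any two of the laws $\mathbb P^{t_0}_y(Y_{t_0}\in\cdot\,)$ dominate a common measure of mass $c$. Equivalently, they differ by at most $1-c$ on every Borel set.

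**Theorem** ([1, Theorems A and 3.2]).

* **(a)** If $Z$ has a QED $\tilde m$, then $\lambda_t(z)\to\lambda:=\int h\,d\tilde m$, uniformly in $z\in E\times\mathbb S^{d-1}$.
* **(b)** If $Z$ satisfies (D), and in particular under Assumption 3.1 of [1], then $Z$ has a QED. The error in (a) is then $O(1/t)$.
* **(c)** The process $X$ always has a QED $m$. If $d=1$, then $\lambda_t(z)=\int_E f'\,dm+O(1/t)$, uniformly in $z$.

Assumption 3.1 of [1] refers to a time $t_0$, constants $c_1,c_2>0$, and probability measures $\nu=\nu_{x_1,x_2}$ on $E$ such that, for $i=1,2$ and all $t$,
$$\text{(A1)}\quad \mathbb P^{t_0}_{x_i}(X_{t_0}\in\cdot\,)\ge c_1\nu,
\qquad
\text{(A2)}\quad \mathbb P_\nu(T>t)\ge c_2\sup_x\mathbb P_x(T>t).$$
It asks for $c_0>0$ and, for all $z_i=(x_i,v_i)$, a probability measure $\mu=\mu_{z_1,z_2}$ on $\mathbb S^{d-1}$ with
$$\mathbb P^{t_0}_{z_i}(s_{t_0}\in\cdot\mid X_{t_0}\in A)\ge c_0\mu\qquad\text{whenever }\nu(A)>0 .$$
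Multiplying by (A1), we see that both laws of $Z_{t_0}$ dominate $c_0c_1\,\nu\otimes\mu$ on rectangles, and hence on all Borel sets. So the assumption implies (D). We never use (A2).

## 2. Earlier proofs and what is new

Since $\frac d{dt}\ln|\Phi_tv|=h(Z_t)$, we have Khasminskii's identity [9]
$$\ln|\Phi_tv|=H_t:=\int_0^th(Z_r)\,dr,\qquad\text{and so}\qquad\lambda_t(z)=\pi_{z,t}(h).\tag{1}$$
Pointwise convergence in (a) is therefore immediate. The difficulty lies in the existence of the QEDs and in the uniformity. For these, [1] imports three results.

1. Champagnat, Coulibaly-Pasquier and Villemonais [2] prove (A1) and (A2). They use gradient estimates of Wang and of Priola and Wang for Dirichlet semigroups, the support theorem, and comparison with a time-changed one-dimensional diffusion. They also give a route through two-sided heat kernel bounds.
2. From these conditions, Champagnat and Villemonais [3] construct the quasi-stationary distribution and the principal eigenfunction.
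3. From those two objects, He, Zhang and Zhu [4] construct the QED. Champagnat and Villemonais [5] do so through the $Q$-process and obtain the rate $1/t$.

This is the simplest complete route I know in the literature, and later work does not remove its ingredients. Castro et al. [6] obtain the whole conditioned Lyapunov spectrum, but take the conclusions of step 2 as a hypothesis. The Lyapunov criterion of [7] assumes a local Harnack inequality and then invokes [3]. The approach of [8] goes through compactness of the Green operator and a positive eigenfunction.

Here four short lemmas replace all three steps. The new points are these.

* The Harnack-type bound on survival probabilities, which is the substance of (A2), follows from two barriers and the Cauchy–Schwarz inequality (Lemma 1).
* The QED is constructed directly, as the limit of the law at time $n$ given survival up to time $2n$ (Lemma 4).
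* Uniformity in (a) is proved from the existence of $\tilde m$ alone. It is stated in this generality in [1], but the justification given there applies to $Z$ only under Assumption 3.1.

Several ideas are borrowed. The barriers are of Hopf's type. Applying Dobrushin's contraction to conditioned laws is as in [3]. Lemma 3 is a finite-horizon counterpart of [5, Theorem 2.1]. The final compactness argument is the one familiar from unique ergodicity [10].

Beyond basic stochastic calculus and Prokhorov's theorem, we use two textbook facts about Brownian motion without drift.

* **(B1)** The time-one transition density $q$ of $x+\sigma W$ killed on leaving $E$ is bounded, continuous and strictly positive on $E\times E$ [11, Theorem 2.4].
* **(B2)** Brownian motion started at the vertex of an open cone enters the cone immediately, almost surely. This follows from Blumenthal's zero–one law.

**Notation.** We write $\|\cdot\|$ for the supremum norm, $|A|$ for Lebesgue measure, and $\operatorname{osc}g=\sup g-\inf g$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $E,f,\sigma$ and the constants in (D). Put
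$$P_tg(x)=\mathbb E_x[g(X_t);T>t],\qquad u_t=P_t1,\qquad \bar u_t=u_t/\|u_t\| .$$

## 3. Survival estimates

**Barriers.** Choose $\rho\in C^2(\mathbb R^d)$ with $E=\{\rho>0\}$ and $\nabla\rho\ne0$ on $\partial E$. For $L=\frac{\sigma^2}2\Delta+f\cdot\nabla$ we have
$$Le^{\pm k\rho}=e^{\pm k\rho}\Big(\tfrac12\sigma^2k^2|\nabla\rho|^2\pm kL\rho\Big).$$
Fix $k$ so large that both expressions exceed $1$ on $\partial E$, and hence near $\partial E$. On $\bar E$ put
$$w=e^{k\rho}-1,\qquad \tilde w=1-e^{-k\rho}\le w .$$
These functions vanish on $\partial E$ and are bounded away from zero on compact subsets of $E$. So for some $\kappa>0$,
$$Lw\ge-\kappa w,\qquad L\tilde w\le\kappa\tilde w-1\qquad\text{on }E.$$
Apply Itô's formula to $e^{\kappa t}w(X_t)$ and $e^{-\kappa t}\tilde w(X_t)$, stopped at $T$. This gives
$$P_tw\ge e^{-\kappa t}w,\qquad \tilde w\ge\int_0^1e^{-\kappa t}u_t\,dt\ge e^{-\kappa}u_1 .$$
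Thus $u_t>0$ on $E$, and the following functions are all comparable:
$$u_1\lesssim w\lesssim P_1w\lesssim P_2w\lesssim u_2\le u_1.\tag{2}$$

**Removing the drift.** Extend $f$ to a bounded continuous function on $\mathbb R^d$, and let $B^x=x+\sigma W$. For a bounded functional $F$ of the path on $[0,t]$, Girsanov's formula reads
$$\mathbb E_x[F(X);T>t]=\mathbb E\big[F(B^x)\,G^x_t;\ B^x[0,t]\subset E\big],\tag{3}$$
where
$$G_t^x=\exp\Big(\frac1\sigma\int_0^tf(B^x_r)\cdot dW_r-\frac1{2\sigma^2}\int_0^t|f(B^x_r)|^2dr\Big).$$
Both $(G^x_t)^2$ and $(G^x_t)^{-1}$ have expectation at most $e^{t\|f\|^2/\sigma^2}$.

For random variables $0\le F\le1$ and $G>0$, Cauchy–Schwarz gives
$$(\mathbb E[FG])^2\le\mathbb E[F]\,\mathbb E[G^2],\qquad (\mathbb E[F])^2\le\mathbb E[FG]\,\mathbb E[G^{-1}].$$
Writing $qg(x)=\int_Eq(x,y)g(y)\,dy$, we conclude that
$$(qg)^2\lesssim P_1g\lesssim(qg)^{1/2}\lesssim\Big(\int_Eg\Big)^{1/2}\qquad\text{for }0\le g\le1.\tag{4}$$

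**Lemma 1.**

* (i) *For every $\varepsilon>0$ there is $\delta>0$ such that $0\le g\le1$ and $\int_Eg\ge\varepsilon$ imply $P_2g\ge\delta u_2$.*
* (ii) *We have $\bar u_t\gtrsim w$, uniformly in $t\ge0$.*
* (iii) *The process $X$ satisfies* (D).

*Proof.* (i) By (2), $P_1w\ge2a\,u_1$ for some $a>0$. The set $K=\{w\ge a\}$ is a compact subset of $E$, and $w\le a+\|w\|1_K$. Hence $P_11_K\gtrsim u_1\ge u_2$.

Choose a compact $K'\subset E$ with $|E\setminus K'|\le\varepsilon/2$. By (B1), on $K$ we have
$$qg\ge\frac\varepsilon2\min_{K\times K'}q>0.$$
So (4) gives $P_1g\ge\delta'1_K$, with $\delta'>0$ independent of $g$. Now apply $P_1$.

(ii) For $t\le1$ we have $\bar u_t\ge u_1\gtrsim w$. For $t\ge1$, applying $P_{t-1}$ to $u_1\lesssim u_2$ gives $\bar u_t\lesssim P_1\bar u_t$. By (4),
$$1=\|\bar u_t\|\lesssim\|P_1\bar u_t\|\lesssim\Big(\int_E\bar u_t\Big)^{1/2}.$$
So (i) applies to $\bar u_t$ with $\varepsilon$ independent of $t$. Since $u_t\ge u_{t+2}$, we get
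$$\bar u_t\ge P_2\bar u_t\gtrsim u_2\gtrsim w.$$

(iii) Take $\varepsilon=|E|/2$. For any Borel set $A\subset E$, part (i) applies to $1_A$ or to $1_{E\setminus A}$. So the numbers $\mathbb P^2_x(X_2\in A)$, $x\in E$, all lie in $[\delta,1]$ or all lie in $[0,1-\delta]$. ∎

## 4. The conditioned process forgets both ends

Conditioning preserves the Markov property, with a shortened horizon. If $F$ is a bounded functional of paths on $[0,t-r]$, then
$$\mathbb E^t_y\big[F(Y_{r+\cdot})\mid\mathcal F_r\big]=\mathbb E^{t-r}_{Y_r}F(Y).\tag{5}$$
Indeed, both sides equal $\mathbb E_{Y_r}[F(Y);T>t-r]/u_{t-r}(X_r)$. Similarly, for $t'\ge t$ and bounded $\mathcal F_t$-measurable $F$,
$$\mathbb E^{t'}_yF=\frac{\mathbb E^t_y[F\,\bar u_{t'-t}(X_t)]}{\mathbb E^t_y\,\bar u_{t'-t}(X_t)}.\tag{6}$$

**Lemma 2 (forgetting the start).** *If $Y$ satisfies* (D)*, there is $\gamma>0$ such that*
$$|\mathbb E^t_yg(Y_r)-\mathbb E^t_{y'}g(Y_r)|\lesssim e^{-\gamma r}\|g\|\qquad\text{for all }y,y'\text{ and }r\le t.$$

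*Proof.* Rescaling time only multiplies $f$ and $\sigma$ by constants, so we may assume $t_0=2$. By (2) and (4),
$$\mathbb P^2_x(X_2\notin K)\le\frac{u_1(x)}{u_2(x)}\,\|P_11_{E\setminus K}\|\lesssim|E\setminus K|^{1/2}.$$
Fix a compact $K\subset E$ for which this probability is at most $c/2$ for all $x$.

By (D), the laws of $Y_2$ under $\mathbb P^2_y$ and $\mathbb P^2_{y'}$ dominate a common measure $\alpha$ of mass $c$. At least $c/2$ of this mass has its $X$-coordinate in $K$.

Let $t\ge2$. The denominator in (6) is at most $1$, so the laws of $Y_2$ under $\mathbb P^t_y$ and $\mathbb P^t_{y'}$ both dominate $\bar u_{t-2}\,\alpha$. By Lemma 1(ii), this measure has mass at least some $\beta\in(0,1)$ independent of $t,y,y'$.

Hence, for every $t\ge2$, the operator $g\mapsto\mathbb E^t_{\,\cdot}\,g(Y_2)$ multiplies oscillations by at most $1-\beta$. By (5), we may iterate this $\lfloor r/2\rfloor$ times. ∎

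By Lemma 1(iii), Lemma 2 always applies to $X$. So the next lemma needs no hypothesis on $Z$.

**Lemma 3 (forgetting the horizon).** *There is $\gamma>0$ such that, for $r\le t\le t'$ and bounded $\mathcal F_r$-measurable $F$,*
$$|\mathbb E^{t'}_yF-\mathbb E^t_yF|\lesssim e^{-\gamma(t-r)}\|F\|.$$

*Proof.* The claim is trivial for $t<1$, so let $t\ge1$. Put $\bar u=\bar u_{t'-t}$ and $\psi(x)=\mathbb E^{t-r}_x\bar u(X_{t-r})$. Let $b$ be the denominator in (6). By (5) we have $b=\mathbb E^t_y\psi(X_r)$, and
$$|\mathbb E^{t'}_yF-\mathbb E^t_yF|=\frac{\big|\mathbb E^t_y[F\,(\psi(X_r)-b)]\big|}{b}\le\frac{\|F\|\operatorname{osc}\psi}{b}.$$
Lemma 2 for $X$ gives $\operatorname{osc}\psi\lesssim e^{-\gamma(t-r)}$. Also $b\gtrsim1$, because Lemma 1(ii) and (2) give
$$P_t\bar u\gtrsim P_{t-1}P_1w\gtrsim P_{t-1}u_1=u_t.\qquad∎$$

From now on, $\gamma$ is the smaller of the exponents in Lemmas 2 and 3.

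**Lemma 4.** *If $Y$ satisfies* (D)*, then it has a QED $m_Y$, and*
$$|\pi_{y,t}(g)-m_Y(g)|\lesssim\|g\|/t\qquad\text{for all }y\text{ and }t>0.$$

*Proof.* Fix a point $y_0$. For real $n\ge0$, let $m_n=\mathbb P^{2n}_{y_0}(Y_n\in\cdot\,)$.

Suppose $n\le\min(r,t-r)$. By (5) at time $r-n$, the number $\mathbb E^t_yg(Y_r)$ is an average over $y'$ of the numbers $\mathbb E^{t-r+n}_{y'}g(Y_n)$. Change the horizon to $2n$ by Lemma 3, and then change the starting point to $y_0$ by Lemma 2. This gives
$$|\mathbb E^t_yg(Y_r)-m_n(g)|\lesssim e^{-\gamma n}\|g\|.\tag{7}$$

Taking $y=y_0$ and $t=2r$ in (7) shows that $(m_n)$ is Cauchy in total variation. Its limit $m_Y$ is a probability measure within $O(e^{-\gamma n})$ of $m_n$. Taking $n=\min(r,t-r)$ in (7) now gives
$$|\mathbb E^t_yg(Y_r)-m_Y(g)|\lesssim e^{-\gamma\min(r,\,t-r)}\|g\|.$$
Average over $r\in[0,t]$. ∎

## 5. Proof of the theorem

**Parts (b) and (c).** Lemma 4 for $Z$, together with (1), gives (b). Lemma 4 for $X$ gives the QED $m$. When $d=1$ we have $h(x,s)=f'(x)$, so (1) gives the rest of (c).

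**Part (a).** By (1), $\lambda_t\to\lambda$ pointwise and $\|\lambda_t\|\le\|h\|$. It remains to prove uniformity without assuming (D) for $Z$.

*Step 1: each $\lambda_\ell$, $\ell>0$, is continuous.* Fix $z=(x,v)$. Almost surely, $B^x[0,\ell]$ either lies in $E$ or meets the complement of $\bar E$. This follows from (B2), applied to an exterior cone at the exit time, and from $\mathbb P(B^x_\ell\in\partial E)=0$. Both alternatives persist under small changes of $x$.

On paths in $E$, the functional $H_\ell$ is bounded and continuous in the path and in $v$. The weight $G^x_\ell$ is bounded in $L^2$, and is continuous in probability in $x$ by Itô's isometry. So by (3), both $\mathbb E_z[H_\ell;T>\ell]$ and $u_\ell(x)$ are continuous. Hence so is $\lambda_\ell$.

*Step 2: averaging over blocks of length $\ell$.* Apply Lemma 3 to $h(Z_r)$ and integrate over $r\in[0,\ell]$. This gives $\mathbb E^{t'}_zH_\ell=\ell\lambda_\ell(z)+O(1)$ for all $t'\ge\ell$. By (5),
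$$\mathbb E^t_z[H_{r+\ell}-H_r]=\ell\,\mathbb E^t_z\lambda_\ell(Z_r)+O(1)\qquad(0\le r\le t-\ell).$$
Integrate in $r$, using $\int_0^{t-\ell}(H_{r+\ell}-H_r)\,dr=\ell H_t+O(\ell^2)$, and divide by $\ell t$:
$$\lambda_t(z)=\pi_{z,t}(\lambda_\ell)+O(1/\ell+\ell/t).\tag{8}$$

*Step 3: compactness.* Suppose that $|\lambda_{t_n}(z_n)-\lambda|\ge\varepsilon>0$ for some $z_n$ and $t_n\to\infty$. By Lemma 4, the $E$-marginals of $\pi_{z_n,t_n}$ converge to $m$ in total variation. Since the sphere is compact, these measures are tight. Along a subsequence they converge weakly to a probability measure $\pi$ on $E\times\mathbb S^{d-1}$.

By (8) and Step 1,
$$\varepsilon\le|\pi(\lambda_\ell)-\lambda|+O(1/\ell)\qquad\text{for every }\ell>0 .$$
By dominated convergence, the right side tends to $0$ as $\ell\to\infty$. This contradiction completes the proof. ∎

## 6. Convergence in probability

Theorem B of [1], proved there through a separate decay-of-correlations estimate, also follows. In each case of the theorem, with $\lambda$ the limit, (5) gives
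$$\begin{aligned}
\mathbb E^t_z(H_t-\lambda t)^2
&=2\int_0^t(t-r)\,\mathbb E^t_z\big[(h(Z_r)-\lambda)(\lambda_{t-r}(Z_r)-\lambda)\big]\,dr\\
&\le4\|h\|\int_0^tr\,\|\lambda_r-\lambda\|\,dr=o(t^2).
\end{aligned}$$
So $\frac1t\ln|\Phi_tv|\to\lambda$ in conditional mean square, and hence in conditional probability, uniformly in $x$ and $v$.
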